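\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lg}{\Lambda_{gm}}
\title{\bf Retrofitted Gauge Mediation Without Small Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In retrofitted models, one gaugino condensate can both drive supersymmetry breaking and supply the superpotential which cancels the vacuum energy. Bose and Dine found this to be very restrictive for gauge mediation: explicit $R$ breaking needed a dimensionless number of order $10^{-6}$, and spontaneous breaking fixed $m_{3/2}\sim 1$ GeV. We remove both restrictions, using a single gauge group with several singlets and keeping every operator allowed by a discrete symmetry. For singlets of comparable size, we find necessary and sufficient conditions on the scalings which explicit breaking can produce. No coupling need be parametrically small, and $m_{3/2}/M_p\sim(\Lg/M_p)^{r}$, where $r$ can be any rational number with $1<r\le 2$. The endpoint is low scale gauge mediation. We establish the vacuum analytically at one loop and bound its bounce action. In some of the models a TeV scale $\mu$ term also follows with a coefficient of order one.
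\end{abstract}

\section{Introduction: The Price of a Small Cosmological Constant}

A generic theory has a stable supersymmetry-breaking vacuum only if it has a continuous $R$ symmetry \cite{ns}, while Majorana gaugino masses require that this symmetry be broken. The most direct way out is to break it explicitly in the messenger sector and accept metastability \cite{iss,mn}. With messengers $\psi,\tilde\psi$, one can take
\begin{equation}
W=W_0+fX+\tfrac12\lambda XA^2+mAY+(M+yX)\,\tilde\psi\psi .
\label{low}
\end{equation}
Soft masses are then set by $\Lg=|yf/M|$. The vacuum energy vanishes if $|f|=\sqrt3\,|W_0|/M_p$, and in that case $m_{3/2}=|f|/\sqrt3M_p$.

Retrofitting \cite{dfs} attributes the dimensionful parameters to the dynamical breaking of a discrete $R$ symmetry. Dine and Kehayias \cite{dk} observed that this can make $f$ and $W_0/M_p$ comparable automatically. Bose and Dine \cite{bd} asked which models survive if one insists on this coincidence. We adopt their requirements, with the absence of small numbers made precise in the third:
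\begin{enumerate}
\item The only input mass is $M_p$. Other scales come from dimensional transmutation.
\item The same dynamics generates $f$ and $W_0$, and the vacuum energy is cancelled by adjusting a coupling of order one.
\item Every operator allowed by the gauge symmetries and by a finite Abelian symmetry is present, with a coefficient of order one.
\end{enumerate}
Here ``order one'' means independent of the hierarchy of scales. We will need a few ratios of couplings of about three to ten.

In the models surveyed in \cite{bd}, explicit $R$ breaking gave $\Lg\sim m_{3/2}$ unless a ratio of couplings was of order $10^{-6}$. Spontaneous breaking, as in Shih's model \cite{shih}, tied the messenger scale to $10^{12}$ GeV. Breaking by supergravity \cite{kitano} needed two moderately small couplings. The survey was not claimed to be complete.

Other constructions give up one of the rules. The model of Aharony and Seiberg \cite{as} has explicit breaking and two dynamical scales, and its condensate is far larger than $fM_p$. Dine and Mason \cite{dm} noted that $X$ must transform like the mass it accompanies, and invoked a Froggatt--Nielsen parameter. Choi, Yanagida and Yokozaki \cite{cyy} obtain $W_0\sim\Phi^4/M_p$ and $M\sim\Phi^2/M_p$, the scalings of one of our models. Their messengers are strongly coupled, which permits an eV gravitino, but the soft masses can only be estimated and $\langle\Phi\rangle$ is fixed by a dimensionful parameter. Finally, the idea of using singlets and extra symmetries to avoid a neutral $X$ was raised in \cite{dk}, and charged goldstino multiplets were considered in \cite{bdgrav}, in both cases for gravity mediation.

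In this note we construct calculable gauge-mediated models which obey all three rules. Section \ref{review} extends generalized gaugino condensation to several singlets, each with a vev of order $\eps M_p$. Setting $M_p=1$, we describe a model by three integers,
\begin{equation}
W_0\sim f\sim\eps^p,\qquad y\sim\eps^l,\qquad M/y\sim\eps^k,
\label{pkl}
\end{equation}
with $p\ge3$ and $l\ge0$. Section \ref{constraints} derives constraints on these integers, and section \ref{explicit} builds a model for every solution. Section \ref{spont} treats the other two ways of breaking the $R$ symmetry. We find the following.
\begin{enumerate}
\item With one singlet, the tuning found in \cite{bd} for explicit breaking is also present in their other two classes of models.
\item With several singlets, explicit breaking gives dominant gauge mediation in some model of type $(p,k,l)$ \emph{if and only if}
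\begin{equation}
k\ge1,\qquad 2k+l\le p,\qquad (k,l)\ne(1,0).
\label{main}
\end{equation}
This includes a renormalizable $R$-breaking sector, $(p,k,l)=(3,1,1)$.
\item The gravitino mass is
\begin{equation}
\frac{m_{3/2}}{M_p}\sim\left(\frac{\Lg}{M_p}\right)^{p/(p-k)} .
\label{gravitino}
\end{equation}
Every rational exponent in $(1,2]$ occurs. With spontaneous breaking, every rational exponent in $(1,2)$ occurs.
\item For $k\ge2$ one can have $\mu\sim\eps\Lg$ with negligible $B_\mu$. For $p-k=4$ or $5$ this is a TeV scale $\mu$ term.
\end{enumerate}
Section \ref{conclusions} summarizes what is and is not established.

\section{Generalized Gaugino Condensation with Several Singlets}
\label{review}

Following \cite{yanagida,dk,bd}, take an $SU(N)$ theory in which $N_i\ge1$ flavors get their mass from the singlet $S_i$, $i=1,\dots,n$. We assume $N_f=\sum N_i<N$. The superpotential is
\begin{equation}
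W=\sum_i S_i\,\bar Q_iQ_i-\sum_{\alpha=1}^nP_\alpha,\qquad
P_\alpha=\frac{\gamma_\alpha}{p}\prod_iS_i^{E_{\alpha i}} .
\end{equation}
Each $P_\alpha$ has degree $p$, the matrix $E$ is invertible, and Yukawa couplings are left implicit. Integrating out the quarks gives
\begin{equation}
W=NG-\sum_\alpha P_\alpha,\qquad G^N=\Lambda^{3N-N_f}\prod_iS_i^{N_i},
\label{weff}
\end{equation}
where $G$ is the gaugino condensate.

Define $\nu_\alpha$ by $\sum_\alpha\nu_\alpha E_{\alpha i}=N_i$, so that $\sum\nu_\alpha=N_f/p$ and $G^N\propto\prod P_\alpha^{\nu_\alpha}$. Suppose that no $\nu_\alpha$ vanishes. Using the $\log P_\alpha$ as coordinates, we find supersymmetric vacua at
\begin{equation}
P_\alpha=\nu_\alpha G,\qquad W_0=\Big(N-\frac{N_f}{p}\Big)G,\qquad
G^{N-N_f/p}=\Lambda^{3N-N_f}\prod_\alpha\Big(\frac{p\nu_\alpha}{\gamma_\alpha}\Big)^{\nu_\alpha}.
\label{vac}
\end{equation}
The matrix of second derivatives is $G(\nu_\alpha\nu_\beta/N-\nu_\alpha\delta_{\alpha\beta})$. Its determinant is
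\begin{equation}
(-G)^n\Big(1-\frac{N_f}{pN}\Big)\prod_\alpha\nu_\alpha\ne0 ,
\label{hess}
\end{equation}
so the vacua are isolated and survive small corrections.

With $\eps=|G|^{1/p}$, every singlet is of order $\eps$. The mesons are $\bar Q_iQ_i=G/S_i\sim\eps^{p-1}$ for each flavor. The hierarchy comes from $\eps^{pN-N_f}\sim e^{-8\pi^2/g^2(M_p)}$. For $p>3$ the quarks are parametrically heavier than the confinement scale. For $p=3$, eqn.~(\ref{vac}) is still exact by holomorphy, and we assume only that the K\"ahler metric of the singlets is regular at the vacuum.

Consider now a discrete symmetry under which $W$ has charge $w$ and $S_i$ has charge $q_i$. Take $\bar Q_i$ to be neutral and give $Q_i$ charge $w-q_i$. The instanton vertex contains $N$ gaugino bilinears, each of charge $w$, and $N_i$ quark bilinears of charge $-q_i$. The symmetry is therefore free of $SU(N)$ anomalies when
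\begin{equation}
Nw=\sum_iN_iq_i .
\label{anom}
\end{equation}

\section{Retrofitted Gauge Mediation: General Constraints}
\label{constraints}

\subsection{Shifts of the Pseudomodulus}

Let $X$ be held at $X_0$ by fields other than the messengers, as it is in the gauge-mediated models of \cite{bd}. Allow any messenger mass matrix ${\cal M}(X)$. The gaugino masses are set by $\Lg=|f\,\partial_X\log\det{\cal M}|$ \cite{gr}.

Suppose that a chiral operator $\Phi$ of the $R$-breaking sector has the same charges as $X$. Then ${\cal M}(X+a\Phi)$ is just as consistent with the symmetries as ${\cal M}(X)$, for any $a$ of order one. Write $\det{\cal M}$ as $\prod_{j=1}^{n_0}(X-x_j)$ times a factor which varies only on the Planck scale. Then
\begin{equation}
\Lg\le\sum_{j=1}^{n_0}\frac{|f|}{|X_0+a\Phi-x_j|}+{\cal O}(m_{3/2}).
\end{equation}
For the sum to exceed $C|f/\Phi|$, the coupling $a$ must lie within $n_0/C$ of one of $n_0$ special values. Without such a tuning,
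\begin{equation}
\Lg\lesssim|f/\Phi| .
\label{shift}
\end{equation}
This holds however the continuous $R$ symmetry is broken.

\subsection{One Singlet}

With a single singlet, any product of $S$, mesons and $G$ of size $\eps^d$ has the charges of $S^d$. So $f\sim W_0$ forces $X$ to be neutral, as observed in \cite{bd}. We may then take $\Phi=1$ in eqn.~(\ref{shift}). A tuning of order $m_{3/2}/\Lg$ is needed in all three classes of models.

For example, in the model with spontaneous breaking, Planck scale masses are allowed both for the messengers and for the O'Raifeartaigh bilinear which couples to $X$. A shift of $X$ removes one of them. The other must be below about $10^{12}$ GeV, which is again a part in $10^6$. This choice is radiatively stable, but the discrete symmetry does not enforce it. The same remark applies to the low scale model of \cite{dk}, where $X$ couples to $W_\alpha^2$.

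\subsection{Several Singlets}

Now take any sector of the type in section \ref{review}. For explicit breaking, both $M$ and $y$ are chiral operators of that sector, so the exponents in eqn.~(\ref{pkl}) are integers. We have $\Lg\sim\eps^{p-k}$ and $m_{3/2}\sim\eps^p$, which gives eqn.~(\ref{gravitino}). There are three constraints.
\begin{enumerate}
\item Gauge mediation dominates only if $k\ge1$.
\item The messengers are tachyonic unless $|yf|<|M|^2$. This requires $2k+l\le p$.
\item If $(k,l)=(1,0)$, then $X$ has the charges of an operator of size $\eps$. For $p\ge3$ this operator is one of the $S_i$. The coupling $X\bar Q_iQ_i$ is then allowed, and gives $f\sim\eps^{p-1}$, contrary to rule 2.
\end{enumerate}
This proves that conditions (\ref{main}) are necessary.

\section{Retrofitted Gauge Mediation: Explicit Breaking with a Charged Goldstino}
\label{explicit}

To evade the one-singlet argument, we give $X$ the charges of a ratio $S/T$ of two singlets. This ratio is of order one, so $f\sim W_0\,T/S$ has the right size. It is not a polynomial, so it cannot serve as the operator $\Phi$ in eqn.~(\ref{shift}). Such holomorphic zeros are familiar from flavor models \cite{lns}. The remaining task is to allow a messenger mass of a chosen degree without allowing any larger contribution to $W_0$, to $f$, or to higher powers of $X$.

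We write monomials as $S^sT^tU^uU'^{u'}Z^z$, and denote their total degree by $d$.

\subsection{Two Families of Models}

For $k\ge2$ we use three singlets and the symmetry $\ZZ^R_{kp}\times\ZZ_p$:
\begin{equation}
\begin{array}{c|ccccc}
 &S&T&U&X&W\\ \hline
\ZZ^R_{kp}&1&1&1-k&0&p\\
\ZZ_p&1&0&1&1&0
\end{array}
\label{fam1}
\end{equation}
A monomial has charges $(d-ku,\ s+u)$. At degree $p$ it transforms like $W$ only if $u\equiv s\equiv0 \pmod p$. So the $P_\alpha$ are $S^p$, $T^p$ and $U^p$. We choose
\begin{equation}
(N_S,N_T,N_U)=(p-1,\,k,\,1),\qquad N\equiv1\!\!\pmod k,\qquad N>p+k .
\end{equation}
Both sides of eqn.~(\ref{anom}) equal $(p,0)$, and the $\nu$'s are $N_i/p\neq0$.

For $k=1$ we use five singlets and the symmetry $\ZZ^R_{p-1}\times\ZZ_p^3$:
\begin{equation}
\begin{array}{c|ccccccc}
 &S&T&U&U'&Z&X&W\\ \hline
\ZZ^R_{p-1}&1&1&1&1&0&0&1\\
\ZZ_p&-1&-1&0&-1&-1&0&0\\
\ZZ_p&1&1&1&2&1&0&0\\
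\ZZ_p&2&1&1&1&1&1&0
\end{array}
\label{fam2}
\end{equation}
A monomial has charges $(d-z,\ u-d,\ u'+d,\ s+d)$. At degree $p$ it transforms like $W$ only if $s,u,u'$ are multiples of $p$ and $z$ is a multiple of $p-1$. So the $P_\alpha$ are $S^p$, $T^p$, $U^p$, $U'^p$ and $Z^{p-1}T$. We choose
\begin{equation}
(N_S,N_T,N_U,N_{U'},N_Z)=(p-1,\,1,\,1,\,p-1,\,1),\qquad N=3p-1 .
\end{equation}
Both sides of eqn.~(\ref{anom}) equal $(2,0,0,0)$, and
\begin{equation}
\nu=\Big(\frac{p-1}{p},\ \frac{p-2}{p(p-1)},\ \frac1p,\ \frac{p-1}{p},\ \frac1{p-1}\Big)
\end{equation}
has no zero entry. Section \ref{review} therefore applies to both families.

\subsection{A Selection Rule}
\label{rule}

In either family, let $H$ be the subgroup obtained by dropping the last $\ZZ_p$. Since $X$ is neutral under $H$, a restriction which follows from $H$ holds to all orders in $X$. The restriction we need is this:

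\medskip\noindent
\emph{Let ${\cal O}$ be $T^p$, or any monomial of degree less than $p$ which does not contain $U$. Then no monomial of lower degree has the same $H$ charges as ${\cal O}$.}
\medskip

To see this, let ${\cal O}$ have degree $d_0$, and suppose that a monomial of degree $d<d_0$ has the same $H$ charges.

In the first family, $d-ku\equiv d_0\pmod{kp}$. Hence $d=d_0-jk$ with $1\le j<p$, and $u\equiv-j\pmod p$. Because $k\ge2$, we get $u\ge p-j>d_0-jk=d$, which is impossible.

In the second family, put $d=d_0-j$. Again $u\equiv-j\pmod p$. If $d_0<p$, then $u\ge p-j>d$. If ${\cal O}=T^p$, we also have $u'\equiv j\pmod p$ and $z\equiv-j\pmod{p-1}$. For $j<p$ this gives $u+u'\ge p>d$. For $j=p$ the monomial is $1$, which violates $z\equiv-1\pmod{p-1}$. This proves the rule.

\subsection{The Low Energy Theory}
\label{eft}

Add the fields $A$ and $Y$, and messengers in a ${\bf5}+\bar{\bf5}$. Fix their charges by allowing
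\begin{equation}
XA^2,\qquad T^kAY,\qquad yX\tilde\psi\psi,\qquad
y\propto\begin{cases}S^l&(k\ge2),\\ S^{l-1}U'&(k=1).\end{cases}
\end{equation}
Conditions (\ref{main}) guarantee that $l\le p-2$, and that $l\ge1$ when $k=1$. The transformation of $A$ is defined up to a sign, so the symmetry includes a $\ZZ_2$ under which $A$ and $Y$ are odd. We also impose messenger parity and matter parity. We now go through all the allowed terms.

\begin{enumerate}
\item \emph{Terms in $X$ and the $R$-breaking sector.} By the selection rule, every power of $X$ multiplies a singlet monomial of degree at least $p$. No singlet is neutral under $H$, so every quark mass term contains a singlet. These terms are therefore at most of order $\eps^p$, to all orders in $X$. Since $XT$ has the charges of $S$, the couplings $c_1XS^{p-1}T+c_2XT\bar Q_SQ_S$ are allowed. Using eqn.~(\ref{vac}), they give
\begin{equation}
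f=(p-1)\,c\,G\,\frac TS,\qquad c=c_2+\frac{c_1}{\gamma_S}.
\end{equation}
The vacuum energy vanishes when
\begin{equation}
\Big|c\,\frac TS\Big|=\sqrt3\;\frac{N-N_f/p}{p-1}.
\label{cc}
\end{equation}
For the smallest allowed $N$, the right side lies between $\sqrt3$ and $3\sqrt3$ in every model. Rule 2 is satisfied.

\item \emph{O'Raifeartaigh masses.} The coefficients of $AY$ and $Y^2$ have the $H$ charges of $T^k$ and $T^{2k}$. So $m=\kappa T^k$, and the $Y^2$ mass is at most of order $\eps^{2k}$. The coefficient of $A^2$ has the charges of $X$, so it is not a constant. In the first family its degree is a multiple of $k$. In both families it is thus at most of order $\eps^k$, and we remove it by a shift of $X$.

\item \emph{The messenger mass.} This has the same $H$ charges as $y$, so its degree is at least $l$. In the first family, the degree equals $l$ modulo $k$. Degree $l$ would need $u=0$ and $s\equiv l+1\pmod p$, which is impossible. In the second family, degree $l$ would need $u'=1$ and $s=l$, which is again impossible. The next degree is realized in each case:
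\begin{equation}
M\propto\begin{cases}S^l\,T^{k-1}U&(k\ge2),\\ S^{l-1}UZ&(k=1).\end{cases}
\end{equation}
So $M/y\sim\eps^k$. The coefficient is independent of that of $A^2$, so $M$ survives the shift of $X$.

\item \emph{Everything else.} Further powers of $X$ multiply coefficients which obey the same $H$ rule. For $|X|\lesssim\eps^k$ they are small corrections. Mesons and $G$, of order $\eps^{p-1}$ and $\eps^p$, cannot enlarge $m$, $y$ or $M$, or make the $Y^2$ mass comparable to $m$. The parities forbid any other renormalizable coupling among $A$, $Y$, the messengers and the Standard Model fields. Kinetic mixing between $A$ and $Y$ costs at least one power of $\eps$.
\end{enumerate}

We recover eqn.~(\ref{low}), with the scalings (\ref{pkl}), up to corrections of relative order $\eps$. The continuous $R$ symmetry is explicitly broken: the term $fX$ requires $R(X)=2$, and the two messenger couplings are then incompatible.

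We must also check that supersymmetry breaking does not disturb the singlets, which can be lighter than $X$. Put $S_i=\eps\sigma_i$. With the other fields at zero, item 1 gives $W=\eps^p\,\omega(\sigma,X)$, where $\omega$ varies on a scale of order one in all its arguments. The supergravity potential has the form
\begin{equation}
V=\eps^{2p-2}\,|\partial_\sigma\omega|^2+{\cal O}(\eps^{2p}).
\end{equation}
By eqn.~(\ref{hess}), the first term holds $\sigma$ within ${\cal O}(\eps^2)$ of its supersymmetric value. It follows that $F_{S_i}/S_i\lesssim m_{3/2}$. What remains at tree level is $\eps^{2p}$ times a function which varies on the Planck scale in $X$. Over the region $|X|\lesssim\eps^k$, it changes by ${\cal O}(\eps^k|f|^2)$. This is negligible next to the loop potential of the fields in eqn.~(\ref{low}), which is of order $|f|^2/16\pi^2$. Loops of the $R$-breaking sector are also negligible, since $X$ couples to that sector only through Planck-suppressed operators.

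\subsection{The Metastable Vacuum}
\label{vacuum}

Messenger loops pull $X$ toward the point where the messengers become tachyonic. We now show that the $A$ and $Y$ loops hold it in place. We do not expand in $f$, since $f/m^2$ is of order one when $p=2k$.

Label the doublet and triplet messengers by $a$, with multiplicities $n_a=2,3$ and masses ${\cal M}_a=M_a+y_aX$. Take $m$ real and positive. At tree level,
\begin{equation}
V\ge|f|^2+(m^2-|\lambda f|)\,|A|^2+\sum_a\big(|{\cal M}_a|^2-|y_af|\big)\big(|\psi_a|^2+|\tilde\psi_a|^2\big).
\label{tree}
\end{equation}
While the coefficients are positive, the minimum at fixed $X$ is at $A=Y=\psi=\tilde\psi=0$. The Coleman--Weinberg potential \cite{cw} along this valley is
\begin{equation}
V_1=\frac1{32\pi^2}\int t\,dt\left[\log\big(1-|\lambda f|^2D^2\big)
+2\sum_an_a\log\Big(1-\frac{|y_af|^2}{(t+|{\cal M}_a|^2)^2}\Big)\right].
\label{cwpot}
\end{equation}
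Here $t$ is the squared Euclidean momentum, and
\begin{equation}
D=\frac{t+m^2}{(t+m^2)^2+t|\lambda X|^2}
\end{equation}
is the supersymmetric propagator of $A$. The difference $V_1(X)-V_1(0)$ is finite.

A sufficient set of conditions, which we have not tried to optimize, is
\begin{equation}
\lambda=1,\qquad |y_a|\le\frac13,\qquad \Big|\frac{M_a}{y_a}\Big|\ge12m,\qquad
|f|\le\frac{m^2}2,\qquad |y_af|\le\frac{|M_a|^2}{10}.
\label{region}
\end{equation}
For $l=0$ one can take $y_a=1/3$ and $M_a=4m$. The last two conditions are automatic for small $\eps$ when $2k+l<p$. When $2k+l=p$ they are inequalities among the order one couplings. For example, in the $(4,2,0)$ model with $N=7$, eqn.~(\ref{vac}) gives $|f|=\sqrt3|W_0|\simeq4.8\,|\gamma_TT^4|$, so $|\gamma_T|\le0.1\,|\kappa|^2$ suffices.

Let $x=|X|/m$, and measure $V_1(X)-V_1(0)$ in units of $|f|^2/32\pi^2$. The propagator $D$ decreases with $x$, and the slope of $-\log(1-\xi)$ is at least one. So the first term of eqn.~(\ref{cwpot}) contributes at least
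\begin{equation}
v(x)=\int_0^\infty\frac{t\,dt}{(1+t)^2}\left[1-\Big(1+\frac{x^2t}{(1+t)^2}\Big)^{-2}\right]
\ \ge\ \frac23x^2-\frac3{20}x^4 .
\label{vbound}
\end{equation}
In the last step we used $1-(1+\xi)^{-2}\ge2\xi-3\xi^2$. The integral shows that $v$ increases with $x$.

For $x\le3$ we have $|{\cal M}_a|\ge|M_a|(1-x/12)\ge\frac34|M_a|$. The slope of the messenger logarithm is then at most $[1-(16/90)^2]^{-1}<1.033$. Using
\[
\int_0^\infty t\,dt\,\big[(t+b_1)^{-2}-(t+b_2)^{-2}\big]=\log(b_2/b_1),
\]
we find that the messengers lower the potential by at most
\begin{equation}
h(x)=-1.033\times\frac{20}9\,\log\Big(1-\frac x{12}\Big)\le0.23\,x .
\end{equation}
The last inequality follows from convexity and $h(3)<0.67$.

The function $\frac23x-\frac3{20}x^3$ is concave, and exceeds $0.31$ at both $x=1/2$ and $x=3/2$. So $v>h$ between these points. For $3/2\le x\le3$ we have $v\ge v(3/2)>0.74>h$. Therefore
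\begin{equation}
V_1(X)>V_1(0)\qquad\text{for}\quad m/2\le|X|\le3m .
\end{equation}
The minimum of $V_1$ on the disk $|X|\le3m$ is thus at an interior point, with $|X_0|<m/2$. By eqn.~(\ref{tree}), the other fields are stable throughout the disk. The inequalities hold with a margin independent of $\eps$, so they survive the corrections of section \ref{eft} when $\eps$ is small.

In this vacuum, gaugino masses arise at first order in $f$. They are set by
\begin{equation}
\Lambda_a=\frac{y_af}{M_a+y_aX_0}\sim\eps^{p-k}.
\end{equation}
This completes the proof that conditions (\ref{main}) are sufficient. The doublet and triplet scales are independent, so the spectrum is a case of general gauge mediation \cite{ggm} which goes beyond the minimal one.

\subsection{The Lifetime}

The theory (\ref{low}) has supersymmetric vacua at ${\cal M}_a=0$. We bound the bounce action $B$ by an argument of the type used in \cite{alp,st}. We use the tree potential together with the one loop potential along the valley, and neglect gravity.

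In this approximation, $V$ does not fall below its false vacuum value $V_f\simeq|f|^2$ as long as $|X-X_0|\le\rho\equiv5m/2$. Elsewhere $V\ge0$. Hence, everywhere,
\begin{equation}
V-V_f\ge-|f|^2\,|X-X_0|^4/\rho^4 .
\end{equation}
Write $B=I_K+I_V$, the sum of the gradient and potential terms. Stationarity under dilations gives $I_K=-2I_V$, so $B=I_K/2$. The sharp Sobolev inequality in four dimensions \cite{talenti} states that $\int|\phi|^4\le\frac3{32\pi^2}\big(\int|\nabla\phi|^2\big)^2$. Applying it to $\phi=X-X_0$ gives
\begin{equation}
\frac{I_K}2=-I_V\le\frac{|f|^2}{\rho^4}\,\frac{3I_K^2}{32\pi^2},
\qquad\text{so}\qquad
B\ge\frac{8\pi^2\rho^4}{3|f|^2}>4000 .
\end{equation}
This is about ten times the action needed for the vacuum to survive to the present. For $p>2k$ the bound grows as $\eps^{-2(p-2k)}$. Other vacua, in which the singlets move by an amount of order $\eps$, are estimated to have $B\gtrsim\eps^4/|f|^2$, which is parametrically large.

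\subsection{Scales and the $\mu$ Term}

Conditions (\ref{main}) restrict $k/p$ to $(0,\frac12]$. Every rational value occurs, since we can take $l=0$ and double $p$ and $k$ if necessary. This gives the range of exponents claimed for eqn.~(\ref{gravitino}). The exponent $2$ cannot be exceeded with weakly coupled messengers, since $|yf|<|M|^2$ implies $\Lg^2<|yf|$.

Taking $\Lg=10^6$ GeV, as in \cite{bd}, and $M_p=2.4\times10^{18}$ GeV, some of the simplest cases are:
\begin{center}
\begin{tabular}{cccccc}
$(p,k,l)$&group&$N_f$&$\eps$&$M$ (GeV)&$m_{3/2}$\\ \hline
$(3,1,1)$&$SU(8)$&7&$6\times10^{-7}$&$10^6$&0.6 GeV\\
$(4,2,0)$&$SU(7)$&6&$6\times10^{-7}$&$10^6$&0.4 keV\\
$(5,2,0)$&$SU(9)$&7&$7\times10^{-5}$&$10^{10}$&6 MeV\\
$(6,2,0)$&$SU(9)$&8&$8\times10^{-4}$&$10^{12}$&0.6 GeV\\
$(8,3,0)$&$SU(13)$&11&$3\times10^{-3}$&$10^{11}$&40 MeV
\end{tabular}
\end{center}
The required gauge couplings $g(M_p)$ lie between about $0.4$ and $0.6$. The table keeps only powers of $\eps$, and numerical factors can accumulate. For instance, $y=1/3$, $M=4m$ and $f=m^2/2$ give $m_{3/2}\approx70$ keV in the $(4,2,0)$ model.

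The selection rule also provides a $\mu$ term. For $k\ge2$, choose the Higgs charges to allow
\begin{equation}
W_\mu=T^{\,p-k+1}H_UH_D ,
\end{equation}
and choose the quark and lepton charges to allow the Yukawa couplings. By section \ref{rule}, no monomial of lower degree can multiply $H_UH_D$, with or without powers of $X$. So at the messenger scale
\begin{equation}
\mu\sim\eps\Lg,\qquad B_\mu/\mu\lesssim m_{3/2}.
\end{equation}
The last two rows of the table give $\mu\sim0.8$ TeV and $3$ TeV, without the small coefficient typically needed in \cite{dk,bd}. As in those papers, the rest of $B_\mu$ is radiative and $\tan\beta$ is large.

\section{Retrofitted Gauge Mediation: Spontaneous and Supergravity Breaking}
\label{spont}

The five-singlet sector (\ref{fam2}) also removes the tuning of section \ref{constraints} from the other two classes of models. Consider Shih's model, coupled to messengers:
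\begin{equation}
W=fX+\lambda X\phi_1\phi_2+m_1\phi_1\phi_3+\tfrac12m_2\phi_2^2+yX\tilde\psi\psi .
\label{shihmodel}
\end{equation}
Take $\lambda$ and $y$ to be pure numbers, and $m_1,m_2\propto T^j$ with $1\le j<p/2$. The $\phi$'s are odd under a $\ZZ_2$.

The unwanted mass terms are $\phi_1\phi_2$, $\tilde\psi\psi$, $\phi_2\phi_3$, $\phi_3^2$ and $\phi_1^2$. Their coefficients have the $H$ charges of $T^e$, with $e=0,\,0,\,2j,\,3j,\,-j$ respectively. A monomial of degree $d$ with these charges obeys
\begin{equation}
u\equiv-u'\equiv d-e\pmod p,\qquad z\equiv d-e\pmod{p-1}.
\label{cong}
\end{equation}
It competes with $m_1$ and $m_2$ only if $d\le j$. In that case $u+u'<p$, which forces $d\equiv e\pmod p$. We check each value of $e$:
\begin{enumerate}
\item For $e=0$, the monomial is a constant, and the last $\ZZ_p$ forbids it.
\item For $e=2j$ or $e=-j$, there is no solution with $d\le j$.
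\item For $e=3j$, we would need $d=3j-p\le j-1$. But then $z\ge p-2\ge2j-1>d$.
\end{enumerate}
So eqn.~(\ref{shihmodel}) is the general low energy superpotential, up to relative corrections of order $\eps$.

Shih showed that, for small $|\lambda f/m_1m_2|$ and for $m_2/m_1$ in a range above $2.11$, the model without messengers has a long-lived minimum at $|X|\sim m_1/\lambda$ \cite{shih}. The first condition is automatic here. The messengers add $(5|yf|^2/16\pi^2)\log|X|^2$ to the potential. The minimum therefore persists for $|y/\lambda|$ below a critical value, which we have not computed but which is independent of $\eps$. We obtain eqn.~(\ref{gravitino}) with $k=j$. The choice $(p,j)=(3,1)$ is the GeV gravitino model of \cite{bd}, now protected by symmetry. The other choices give every rational exponent in $(1,2)$.

For breaking by supergravity, use the same sector with $p=3$, and take eqn.~(\ref{low}) with $m\propto T$ and $y$ a pure number. By eqn.~(\ref{cong}) with $e=0$, the bare $A^2$ and messenger masses are at most of order $\eps^3$. They are negligible next to the shift $X\sim16\pi^2\eps^2/\lambda^4$ found in \cite{bd}. The $Y^2$ mass, of order $\eps^2$, is smaller than this shift by a loop factor. The analysis of \cite{bd} then applies, with its two moderately small couplings and no further tuning.

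\section{Conclusions}
\label{conclusions}

Cancelling the vacuum energy with the dynamics which breaks supersymmetry does not require a neutral goldstino multiplet. Once $X$ carries the charge of a ratio of singlets:
\begin{enumerate}
\item Explicit $R$ breaking needs no parametrically small coupling. For the sectors of section \ref{review}, the possible scalings are exactly those of eqn.~(\ref{main}).
\item The messenger scale is no longer unique. For explicit or spontaneous breaking, it is selected by a discrete choice of symmetry.
\item The same selection rule can give a TeV scale $\mu$ term and a small $B_\mu$.
\end{enumerate}

These results have limits:
\begin{enumerate}
\item The necessary conditions assume an Abelian symmetry, singlets of comparable size, and messengers distinct from the fields which stabilize $X$.
\item Eqn.~(\ref{cc}) must still hold to extraordinary accuracy, and $\Lg=10^6$ GeV still implies a tuned weak scale.
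\item We have cancelled the discrete anomalies of the new gauge group, whose instantons matter for the selection rules. As in \cite{dk}, we have not imposed the Standard Model anomalies, to which heavy states can contribute.
\end{enumerate}

We have not studied the cosmology of domain walls, stable messengers or the light singlets, nor the relative phase of the doublet and triplet scales. These may well favor particular values of $(p,k,l)$.

\end{document}
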